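# SIZE AND POSITION DEPENDENCE OF IMPURITY BINDING IN LARGE ⁴He CLUSTERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The energy of a neutral impurity inside a large ⁴He cluster is derived in closed form from finite range density functional theory, with a proved remainder $O(N^{-5/3})$ and without imposing spherical symmetry. The assumptions are the stability and regularity of two separate states, the impurity in bulk liquid and the pure cluster. The excess number $\nu$ of helium atoms around the impurity controls both the size dependence and the force toward the center. The center traps the impurity when $C_I+\nu C_{\rm He}$ is positive and repels it when this combination of van der Waals coefficients is negative, whatever the sign of the solvation energy.*

PACS: 36.40; 67.40

## I. INTRODUCTION

The interpretation of experiments on doped helium clusters requires the position of the dopant and its binding energy. Dalfovo [1] computed this energy with the density functional of Ref. [2], for impurities held at the center of clusters of up to about 5000 atoms. He found that rare gas atoms and SF$_6$ reach the bulk value quickly and alkali atoms slowly, and he related the difference to the pressure in the cluster.

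Later calculations used an improved functional [3] and removed the spherical symmetry (see Ref. [4] for a review). They established the surface states of alkali atoms and an approximate solvation criterion [5]. The size dependence is still obtained by fitting [6] or extrapolating [7] numerical results. The standard analytical treatment is that of Lehmann [8], who integrated the impurity potential over the helium missing outside a rigid, incompressible sphere. He subsequently added a buoyancy correction for the displaced helium [9]. A related idea is known from the theory of dispersion forces in solutions [10].

In this work we derive the energy from the full nonlinear functional, as a function of size and position, and we bound the error. The mechanisms of pressure, missing attraction and buoyancy are those of Refs. [1,8,9]. What is new is an expansion that is exact through order $N^{-4/3}$ and has no adjustable cavity volume or cluster radius. Lehmann's potential appears at order $N^{-1}$, after two larger terms. Its coefficient is corrected by an amount that can have either sign: published data imply an increase of about 50% for Kr and an almost complete cancellation for Na.

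Section II gives the functional, the assumptions and an exact identity. Section III contains the expansion, its proof and its consequences. Section IV discusses the limits of the result.

## II. METHOD

We use $u=\sqrt\rho$ as variable, allowing any real function, and set $K=\hbar^2/2m$. As in Ref. [1], the impurity is an external potential, here centered at ${\bf X}$:

$$E_X[u]=E[u]+\int V_I(|{\bf r}-{\bf X}|)\,u^2,\qquad E[u]=K\int|\nabla u|^2+W[u^2]. \tag{1}$$

The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Lengths are in Å, and $\langle x\rangle=1+|x|$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $N$ and ${\bf X}$. The letters $c$ and $M$ stand for such positive constants.

The interaction $W$ is invariant under translations and rotations. Its first three functional derivatives are $U$, $W_2$ and $W_3$. For densities with a bounded number of atoms per unit ball, we require that $U$ be bounded and that, for some length $b$,

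$$|W_2({\bf r},{\bf r}')-V(|{\bf r}-{\bf r}'|)|\lesssim e^{-|{\bf r}-{\bf r}'|/b},\qquad |W_3({\bf r},{\bf r}',{\bf r}'')|\lesssim e^{-(|{\bf r}-{\bf r}'|+|{\bf r}-{\bf r}''|)/b}. \tag{2}$$

Here $V$ is bounded, $V_I$ is bounded below, and at large distance

$$V=-C_{\rm He}\,r^{-6}+O(r^{-8}),\qquad V_I=-C_I\,r^{-6}+O(r^{-8}). \tag{3}$$

The functional of Refs. [1,2] is of this type. Its $V$ is the screened Lennard-Jones potential, and its correlation term $\int\rho\,\bar\rho^{\,3.8}$ has three bounded derivatives of finite range. The static functional of Ref. [3] also qualifies, once its gradients are moved onto the Gaussian kernels by partial integration.

For $G_X=E_X-\mu\|u\|^2$ one has

$$G_X[u+v]=G_X[u]+2({\cal R},v)+Q(v)+O(\|v\|^3), \tag{4}$$

$${\cal R}=Hu,\qquad Q(v)=(v,Hv)+2(uv,W_2\,uv),\qquad H=-K\Delta+V_I+U[u^2]-\mu .$$

The remainder is uniform in the size of the system when $u$ is bounded and $\|v\|\le1$. Indeed, under $u\to u+v$ both $U$ and the short range part of $W_2$ change by $O(\|v\|)$, and $\int|vw|\le\|v\|\|w\|$. Hence

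$$Q(w)\ \text{changes by}\ O(\|v\|\,\|w\|^2). \tag{5}$$

We make two assumptions.

**(i) Impurity in bulk liquid.** For $\mu$ near the saturation value $\mu_0$, the uniform liquid has density $\rho_\mu$, with $U[\rho_\mu]=\mu$ and $d\rho_\mu/d\mu>0$. With the impurity at the origin, ${\cal R}=0$ has a spherical solution $\sqrt{\rho_\mu}\,f_\mu(r)$ of finite excess energy. This solution is smooth in $\mu$ and satisfies, uniformly in $\mu$,

$$|f_\mu-1|+|\nabla f_\mu|\lesssim\langle r\rangle^{-6},\qquad Q_{\rm bulk}(v)\ge c\|v\|^2 . \tag{6}$$

The same decay holds for its derivatives with respect to $\mu$.

Let $\omega(\mu)$ be the excess of $G_X$ over the uniform liquid. This is the bulk impurity chemical potential of Ref. [1]. Both states are stationary, so

$$\frac{d\omega}{d\mu}=-\nu,\qquad \nu(\mu)=\rho_\mu\int(f_\mu^2-1). \tag{7}$$

**(ii) Pure cluster.** For large $N$, treated as a continuous variable, there is a smooth family of spherical solutions $u_N$ with energy $E_0(N)$. Their chemical potential $\mu_N=dE_0/dN$ tends to $\mu_0$, with $\mu_N'=O(N^{-4/3})$ and $\mu_N''=O(N^{-7/3})$. Define the radius by $N=\frac{4\pi}3\rho_{\mu_N}R^3$ and the depth by $z=R-r$. With $\Theta$ the step function,

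$$|u_N-\sqrt{\rho_{\mu_N}}\,\Theta(z)|\lesssim\langle z\rangle^{-3},\qquad |\nabla^ku_N|\lesssim\langle z\rangle^{-3-k}\quad(k=1,2). \tag{8}$$

Moreover, for some constant $A>0$,

$$Q_{\rm pure}(v)+A\,P(v)\ge cR^{-2}\|v\|^2,\qquad P(v)=R^{-4}\left[(u_N,v)^2+|(\nabla u_N,v)|^2\right]. \tag{9}$$

The powers in Eqs. (6) and (8) are those of the linear response to the tails (3). Equation (9) expresses the stability of a liquid drop, whose capillary modes have stiffness proportional to $(l-1)(l+2)/R^2$ (see Ref. [11] for calculations of these modes). The term $P$ accounts for changes of size and for translations. Neither assumption refers to a doped cluster.

Our tool is a product decomposition of the kind used by Lassoued and Mironescu [12]. Let $\phi$ solve the pure equation $-K\Delta\phi+U[\phi^2]\phi=\mu\phi$, and put $\eta=f^2-1$. Use $|\nabla(f\phi)|^2=\phi^2|\nabla f|^2+\nabla\phi\cdot\nabla(f^2\phi)$ and integrate by parts. With $G=E-\mu\|u\|^2$, this gives

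$$G_X[f\phi]-G[\phi]=J[\phi^2],\qquad J[\rho]=\int\rho\,(K|\nabla f|^2+V_If^2)+D[\rho], \tag{10}$$

$$D[\rho]=W[(1+\eta)\rho]-W[\rho]-\int\eta\rho\,U[\rho].$$

In particular, $J[\rho_\mu]=\omega(\mu)$ when $f=f_\mu$.

## III. RESULTS

### III.A Impurity inside a cluster

Given $N$, define $N'$ by $N'+\nu(\mu_{N'})=N$, and put $\phi=u_{N'}$. Let $\tilde\rho=\phi({\bf X})^2$ be the density of this pure cluster at the position of the impurity, and let $\tilde\mu=U[\tilde\rho]$. Our reference state is

$$u_*=f\phi,\qquad f=f_{\tilde\mu}(|{\bf r}-{\bf X}|).$$

We call $u$ *admissible* if

$$\|u\|^2=N,\qquad(\nabla\phi,u)=0,\qquad\|u-u_*\|\le\epsilon R^{-2}.$$

The second condition keeps the center of the cluster at the origin. The third selects the liquid branch.

**Theorem.** *Assume (i) and (ii), and fix $0<\delta<1$. There is an $\epsilon>0$ such that, for all large $N$ and all $|{\bf X}|\le(1-\delta)R$, the energy $E_X$ has a unique admissible minimizer $u$. It satisfies $\|u-u_*\|\lesssim R^{-3}$, so the third condition is inactive. The impurity chemical potential $\mu_I=E_X[u]-E_0(N)$ is, uniformly in ${\bf X}$,*

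$$\boxed{\ \mu_I(N,{\bf X})=\omega(\mu_N)+\frac{4\pi}{3}\,\rho\,C_{\rm eff}\,\frac{R^3}{(R^2-X^2)^3}+\frac12\,\nu^2\,\frac{d\mu_N}{dN}+O(N^{-5/3})\ } \tag{11}$$

*where*

$$C_{\rm eff}=C_I+\nu\,C_{\rm He}, \tag{12}$$

*and $\rho$ and $\nu$ are the bulk values at $\mu_N$. For ${\bf X}=0$ the minimizer is spherical and solves the Euler-Lagrange equation used in Ref. [1].*

The proof has five steps. Until the last one, $\mu$, $\rho$, $\nu$ and $R$ refer to the pure cluster $\phi$. We write $t=|{\bf r}-{\bf X}|$, $z_+=\max(z,0)$ and $\zeta=\phi^2-\tilde\rho$.

**1. Preliminary estimates.** By Eq. (8), $\tilde\rho-\rho$ and $\tilde\mu-\mu$ are $O(R^{-3})$. Also $|\zeta|\lesssim R^{-4}t$ for $t\le3\delta R/4$, and $|\zeta|\lesssim\langle z_+\rangle^{-3}$ everywhere. Therefore

$$|\eta\zeta|\lesssim p,\qquad p=R^{-4}\langle t\rangle^{-5}+R^{-6}\langle z_+\rangle^{-3}.$$

Convolution with $\langle r\rangle^{-6}$ preserves the bound $p$. Convolution with an exponential preserves the separate bounds on $\eta$ and $\zeta$, with $t$ replaced by $\langle t\rangle$. For the bounded densities used below, Eq. (2) then gives

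$$|W_2(\eta\zeta)|+|W_3(|\eta|,|\zeta|)|\lesssim p, \tag{13}$$

where the arguments are integrated against the kernels. The same bound holds with the kernels replaced by their absolute values.

Next, let $j(t)$ satisfy $\int\langle t\rangle^2|j|<\infty$ and $j=-a\,t^{-6}+O(t^{-8})$. We claim that

$$\int j\,\zeta=a\rho I+O(R^{-5}),\qquad I=\int_{r>R}t^{-6}=\frac{4\pi}3\frac{R^3}{(R^2-X^2)^3}. \tag{14}$$

The integral $I$ is that of Ref. [8]. It is the volume of the image of $\{r>R\}$ under inversion in the unit sphere about ${\bf X}$.

For $t<\delta R/2$, expand $\zeta$ about ${\bf X}$. The linear term integrates to zero, and the remainder contributes $O(R^{-5})$ by Eq. (8).

For $t>\delta R/2$, replacing $j$ by $-at^{-6}$ costs $O(R^{-5})$. Write

$$\zeta=-\rho\,\Theta(-z)+(\rho-\tilde\rho)+d,\qquad d=\phi^2-\rho\,\Theta(z).$$

The first term gives $a\rho I$, and the second gives $O(R^{-6})$. The definition of $R$ implies $\int d=0$. The region $z>\delta R/2$ contributes $O(1)$ to $\int d$ and $O(R^{-6})$ to $\int t^{-6}d$. In the remaining region, the angular average of $t^{-6}$ equals its value at $r=R$, which is $O(R^{-6})$, up to $O(R^{-7}|z|)$. Since $\int|z\,d|\lesssim R^2$, the whole contribution of $d$ is $O(R^{-5})$. This proves Eq. (14).

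**2. Energy of the reference state.** The functional derivative of $D$ is

$$D'[\rho]=(1+\eta)\big(U[(1+\eta)\rho]-U[\rho]\big)-W_2[\rho](\eta\rho).$$

Its terms linear in $\eta$ cancel, so $|D'|\lesssim\langle t\rangle^{-12}$. Equation (13) gives $|D'[\tilde\rho+s\zeta]-D'[\tilde\rho]|\lesssim p$ for $0\le s\le1$. Use the latter bound for $t<\delta R/2$ and the former elsewhere. Then

$$J[\phi^2]=\omega(\tilde\mu)+\int\big(K|\nabla f|^2+V_If^2+D'[\tilde\rho]\big)\,\zeta+O(R^{-8}).$$

The bracket is spherical about ${\bf X}$ and satisfies the conditions of Eq. (14), with $a=C_I$. The integral is thus $C_I\rho I+O(R^{-5})$.

To find $\tilde\mu$, evaluate the pure equation at ${\bf X}$, where $\Delta\phi=O(R^{-5})$:

$$\mu=U[\phi^2]({\bf X})+O(R^{-5})=\tilde\mu+\int W_2[\tilde\rho]({\bf X},{\bf r})\,\zeta+O(R^{-5}).$$

The $W_3$ term omitted here is $O(R^{-8})$. Equation (14) applies again, now with $a=C_{\rm He}$, and yields $\mu-\tilde\mu=C_{\rm He}\rho I+O(R^{-5})$. Combining this with Eq. (7), we obtain

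$$G_X[u_*]-G[\phi]=\omega(\mu)+(C_I+\nu C_{\rm He})\,\rho I+O(R^{-5}). \tag{15}$$

**3. Residual and stability.** From now on ${\cal R}$, $H$ and $Q$ are evaluated at $u_*$, and $P$ is built from $\phi$. The equations for $f$ and $\phi$ eliminate the singular potential $V_I$ from the residual:

$${\cal R}=-2K\nabla f\cdot\nabla\phi+f\phi\,\big(U[f^2\phi^2]-U[\phi^2]-U[f^2\tilde\rho]+U[\tilde\rho]\big).$$

The bracket is the mixed second difference of $U[(\tilde\rho+s\zeta)(1+s'\eta)]$ over $0\le s,s'\le1$. By Eq. (13) it is $O(p)$. Together with Eqs. (6) and (8), this gives

$$|{\cal R}|\lesssim R^{-4}\langle t\rangle^{-5}+R^{-6}\langle z\rangle^{-3}.$$

Let $B_a$ be the ball of radius $a$ about ${\bf X}$. Set $\ell=\delta R/16$ and $B=B_{4\ell}$. The norm of ${\cal R}$ is $O(R^{-4})$ in $B$ and $O(R^{-5})$ outside, so

$$|({\cal R},v)|\lesssim R^{-4}\|v\|_*,\qquad \|v\|_*^2=\|v\|_B^2+R^{-2}\|v\|^2. \tag{16}$$

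We now show that

$$\hat Q(v)\equiv Q(v)+2AP(v)\ge c\|v\|_*^2. \tag{17}$$

We use the standard localization method [13]. For $a=\ell$ or $4\ell$, choose smooth $\chi,\theta\ge0$ with $\chi^2+\theta^2=1$ and gradients $O(1/R)$. Let $\chi=1$ on $B_a$ and $\chi=0$ outside $B_{2a}$. Then

$$|Q(v)-Q(\chi v)-Q(\theta v)|\lesssim R^{-2}\|v\|^2_{B_{4a}}+R^{-3}\|v\|^2 .$$

The kinetic part of this error is $K\int(|\nabla\chi|^2+|\nabla\theta|^2)v^2$. In the nonlocal part, $W_2$ is multiplied by

$$\tfrac12\big[(\chi({\bf r})-\chi({\bf r}'))^2+(\theta({\bf r})-\theta({\bf r}'))^2\big].$$

This factor vanishes unless one point lies in $B_{2a}$. Pairs inside $B_{4a}$ give the $R^{-2}$ term, because $W_2$ has a finite second moment. All other contributing pairs are at least $2a$ apart and give the $R^{-3}$ term.

On $B_{2a}$ the coefficients of $Q$ differ from those of $Q_{\rm bulk}$ at $\tilde\mu$ by $O(R^{-3})$. Outside $B_a$ they differ from those of $Q_{\rm pure}$ by $O(R^{-6})$. Equations (6) and (9) therefore imply

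$$Q(\chi v)\ge c\|\chi v\|^2,\qquad Q(\theta v)+AP(\theta v)\ge cR^{-2}\|\theta v\|^2 .$$

Since $0\le1-\theta\le\chi$, we also have $P(\theta v)\le2P(v)+MR^{-1}\|\chi v\|^2$. For large $R$ these inequalities give

$$\hat Q(v)\ge c\|\chi v\|^2+cR^{-2}\|v\|^2-MR^{-2}\|v\|^2_{B_{4a}} .$$

The two choices of $a$ yield

$$\hat Q(v)\ge cR^{-2}\|v\|^2-MR^{-2}\|v\|_B^2,\qquad \hat Q(v)\ge c\|v\|_B^2-MR^{-2}\|v\|^2 .$$

Adding a small fixed multiple of the second inequality to the first proves Eq. (17).

**4. Minimization.** The reference state nearly satisfies the constraints:

$$\|u_*\|^2=N'+\nu(\tilde\mu)+\int\eta\zeta=N+O(R^{-3}),\qquad(\nabla\phi,u_*)=\int(f-1)\phi\nabla\phi=O(R^{-4}).$$

Since $\|\phi-u_*\|\lesssim1$, every admissible $u=u_*+v$ has $(\phi,v)=O(R^{-2})$ and $P(v)\lesssim R^{-8}$. The cubic term in Eq. (4) is at most $M\epsilon\|v\|_*^2$. For small $\epsilon$, Eqs. (16) and (17) then give

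$$G_X[u]\ge G_X[u_*]+c\|v\|_*^2-MR^{-8}. \tag{18}$$

For the opposite bound, take $u=sf(\phi+{\boldsymbol\alpha}\cdot\nabla\phi)$. The matrix $\int f\,\partial_i\phi\,\partial_j\phi$ has eigenvalues of order $R^2$. Both constraints can thus be met with ${\boldsymbol\alpha}$ and $s-1$ of order $R^{-6}$. This trial state has $\|v\|^2+|Q(v)|\lesssim R^{-9}$, whence

$$\inf G_X=G_X[u_*]+O(R^{-8}). \tag{19}$$

By Eq. (18), admissible states within $R^{-8}$ of the infimum obey $\|v\|\lesssim R^{-3}$.

Let $u_1,u_2$ be two such states, with difference $w$ and midpoint $\bar u=u_*+\bar v$. We have $(\bar u,w)=0$ and $(\nabla\phi,w)=0$, so $P(w)\lesssim R^{-4}\|w\|^2$. Equations (5) and (17) imply

$$G_X[u_1]+G_X[u_2]-2G_X[\bar u]\ge cR^{-2}\|w\|^2 .$$

Because $\|\bar u\|^2=N-\|w\|^2/4$, multiplication by a factor $1+O(R^{-3}\|w\|^2)$ makes $\bar u$ admissible. The derivative of $G_X[s\bar u]$ at $s=1$ is twice

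$$({\cal R},u_*+2\bar v)+(\bar v,H\bar v)+\int\bar u^2\big(U[\bar u^2]-U[u_*^2]\big).$$

Each term is bounded; for the second, use Eq. (4) and $G_X[\bar u]\le\max_iG_X[u_i]$. The interaction adds a term $O((s-1)^2N)$, so the rescaling costs $O(R^{-3}\|w\|^2)$. It follows that

$$G_X[u_1]+G_X[u_2]-2\inf G_X\ge cR^{-2}\|w\|^2 .$$

Minimizing sequences therefore converge in $L^2$. The kinetic and impurity terms are lower semicontinuous and $W$ is continuous, so the limit is a minimizer. The same inequality shows that it is unique.

For ${\bf X}=0$, uniqueness makes the minimizer spherical. The Lagrange multiplier of the vector constraint then vanishes by symmetry.

**5. Return to fixed $N$.** Equations (15) and (19), with $N-N'=\nu$, give

$$\mu_I=\big[E_0(N')+\nu\mu_{N'}-E_0(N)\big]+\omega(\mu_{N'})+C_{\rm eff}\,\rho I+O(R^{-5}).$$

Up to $O(N^{-7/3})$, the bracket equals $-\frac12\nu^2\mu_N'$, and $\omega(\mu_{N'})=\omega(\mu_N)+\nu^2\mu'_N$. Evaluating $R$, $\rho$ and $\nu$ at $N$ instead of $N'$ changes the third term by $O(R^{-6})$. This proves Eq. (11). ∎

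### III.B Size dependence and location

Write the liquid drop formula for the pure cluster as

$$\mu_N=\mu_0+\tfrac23a_sN^{-1/3}+\tfrac13a_cN^{-2/3}+O(N^{-1}),$$

where $a_s$ and $a_c$ are the surface and curvature energies. Equations (7) and (11) then give

$$\mu_I=\omega_0-\tfrac23\nu_0a_s\,N^{-1/3}-\Big(\tfrac13\nu_0a_c+\tfrac29\,a_s^2\,\frac{d\nu}{d\mu}\Big)N^{-2/3}+O(N^{-1}), \tag{20}$$

with all bulk quantities taken at $\mu_0$. These coefficients are independent of the position of the impurity, and they need no calculation on a doped cluster. For helium, $\frac23a_s\simeq11.3$ K. An impurity that expels helium ($\nu_0<0$) approaches its bulk energy from above. One that collects helium ($\nu_0>0$) is more strongly bound in every sufficiently large cluster than in the bulk liquid.

Position enters at order $1/N$. The second term of Eq. (11) differs from its central value by at least $4\pi\rho|C_{\rm eff}|X^2/R^5$ in magnitude, while the remainder is $O(R^{-5})$. If $C_{\rm eff}(\mu_0)\ne0$, there is consequently a length $L$, independent of $N$, such that for large $N$

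$$\operatorname{sign}\big[\mu_I(N,{\bf X})-\mu_I(N,0)\big]=\operatorname{sign}C_{\rm eff},\qquad L<|{\bf X}|\le(1-\delta)R. \tag{21}$$

For $C_{\rm eff}>0$, the best interior position stays within a bounded distance of the center as the radius diverges. This holds even when $\omega_0>0$, in which case the trapping is metastable. For $C_{\rm eff}<0$, the spherical solution lies above all the displaced states in Eq. (21), even when $\omega_0<0$. The sign of the solvation energy thus does not decide whether the center holds the impurity.

Reference [1] quotes $\omega$ at 0 and 5 bar for Na and Kr. This pressure interval corresponds to a change of about 1.6 K in $\mu$, so Eq. (7) gives the mean of $\nu$ over the interval. The resulting estimates are in Table I. They use $C_{\rm He}=1.64$ a.u., the value in the functional of Ref. [1], and values of $C_I$ from Ref. [14].

The $N^{-1/3}$ coefficient for Na is more than three times that for Kr in magnitude, which accounts for the slower convergence seen in Ref. [1]. For Kr, the confining potential is about 1.5 times that of Ref. [8]. A buoyancy correction based on the volume of the repulsive core would have the wrong sign, because the solvation shells contain more extra atoms than the core excludes. For Na, the two terms in Eq. (12) cancel within the accuracy of the data.

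### III.C Impurities on the surface

The leading term of Eq. (20) extends to surface states under one further assumption. Suppose that a smooth branch of such states exists. Let $n(\mu)$ be its excess number of atoms over the pure cluster at the same $\mu$. Assume that $n$ tends to a limit $\nu_s$ as $N\to\infty$. Physically, $\nu_s$ is the excess number of the dimple on a flat surface.

Both branches are stationary, so the difference of their values of $E-\mu N$ has derivative exactly $-n(\mu)$. Integrate from $\mu_0$, and call the limiting difference $\omega_s$. As in step 5, passing to fixed $N$ costs $O(N^{-4/3})$. Hence

$$\mu_I^{\rm surf}=\omega_s-\tfrac23\nu_sa_s\,N^{-1/3}+o(N^{-1/3}). \tag{22}$$

This identifies the first size coefficient in fits such as those of Ref. [6]. If the interior bubble removes more helium than the dimple, Eqs. (20) and (22) show that decreasing the size favors the surface. This is the trend found numerically for Mg [7,15].

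## IV. CONCLUSIONS

We have reduced the energy of an impurity inside a large helium cluster to properties of the bulk solution and of the pure cluster, with an error $O(N^{-5/3})$. The result applies to the functionals of Refs. [2,3] whenever assumptions (i) and (ii) hold. It replaces fitted size coefficients by exact ones, fixes the strength of the confining potential, and gives a criterion for trapping at the center.

We have not proved (i) and (ii) for a particular functional. Assumption (i) fails if a solid first shell breaks the spherical symmetry of the bulk solution. The theorem describes the interior liquid branch and does not decide whether a surface state lies lower. Its constants have not been evaluated, and the layering of the cluster surface may still matter at $N\sim10^3$. As in Ref. [1], the zero point motion of the impurity is omitted.

A bulk calculation of $\nu$ at zero pressure, with an accurate helium tail, would determine the sign of $C_{\rm eff}$ for Na. It would thereby settle whether this atom can be metastable at the center of a large cluster.

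## TABLE CAPTION

**Table I.** Estimates from the bulk energies of Ref. [1]. The excess number $\nu$ is a mean over 0–5 bar. Rounding of the quoted energies alone gives uncertainties of about 0.6 in $\nu$ and 1 a.u. in $C_{\rm eff}$.

| | $\omega$, 0 bar [K] | $\omega$, 5 bar [K] | $\nu$ | $-\frac23\nu a_s$ [K] | $C_I$ [a.u.] | $C_{\rm eff}$ [a.u.] |
|---|---|---|---|---|---|---|
| Na | $+49$ | $+74$ | $-15.4$ | $+170$ | 25.7 | $\approx0$ |
| Kr | $-243$ | $-250$ | $+4.3$ | $-50$ | 13.4 | $\approx20$ |
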